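# Distribution-Free Identification of Matching Models from a Single Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study separable matching models with transferable utility when the researcher observes one large market, sees no transfers, and does not know the distribution of unobserved tastes. Existing results derived from nonparametric restrictions on tastes give only signs or bounds in this setting. We first show that the rank order property behind matching maximum score estimation holds in all markets only if partner choice is logit. We then show that point identification is nevertheless possible. Suppose that types are continuous and that tastes are exchangeable across partners, with a distribution that may vary with an agent's own type. Under a mild smoothness condition, the affinity matrix of a bilinear surplus is identified up to a positive scale whenever its rank is at least three. This threshold is sharp. A parallel result holds for nonparametric surplus functions that are additive across attributes. We provide a consistent inequality-based estimator and a $\sqrt N$-consistent, asymptotically normal eigenvector estimator.

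*JEL classification*: C14, C35, C78.

*Keywords*: Matching with transfers; Affinity matrix; Rank order property; Maximum score; Semiparametric identification.

## 1 Introduction

In many markets, the value of a relationship depends on how the attributes of the two parties fit together. Marriage will serve as our example. Spouses sort on education, age, health, and personality, and one would like to know which attributes are complements and how strong each complementarity is relative to the others. The data usually record who marries whom in one large population. They do not record how spouses divide the gains.

The standard framework is the separable model of Choo and Siow (2006), which Dupuy and Galichon (2014) extended to continuous attributes. Both papers assume logit tastes, under which the double differences of the surplus are proportional to the log odds ratios of the matching. Galichon and Salanié (2022) showed that any other taste distribution also identifies the surplus, provided that the distribution is known. Different distributions give different answers, and Gualdani and Sinha (2023) found that several prominent empirical conclusions depend on the logit assumption. This paper asks whether one market can point identify complementarities when the distribution is unknown.

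The literature has taken three approaches to unknown distributions. The first pools several markets, as in Chiappori, Salanié, and Weiss (2017) and Fox, Yang, and Hsu (2018). The second, due to Fox (2010), imposes a rank order property directly on equilibrium match probabilities and leads to maximum score estimation. The third restricts tastes nonparametrically within one market. Graham (2011, 2013) identified the signs of some complementarities under i.i.d. tastes, and Fox (2018) bounded the surplus under exchangeable tastes. Gualdani and Sinha (2023) computed identified sets for finite type spaces under other restrictions. Chiappori, Nguyen, and Salanié (2026) review the field.

Our first result determines the scope of the second approach within the separable model. With at least three types on each side, the rank order property holds in all markets only if the choice among partners is logit, with a common scale on each side. It therefore fails for every i.i.d. full-support density other than the Gumbel. With continuous types, we show that the maximum score estimator can end up near any prescribed rank-one matrix, whatever the true affinity matrix.

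Our main result takes the third approach from bounds to point identification. An affinity matrix of rank at least three is determined up to a positive scale by the matching density on any open set where that density, relative to known meeting rates, is continuously differentiable. No large support, special regressor, or data on singles is needed. Every matrix of lower rank is observationally equivalent to its negative in some market. We also identify nonparametric additive surplus functions and construct two estimators of the affinity matrix.

The inequalities we start from are of the kind used by Graham and Fox. The new steps are to construct configurations of couples on which these inequalities reveal the sign of complementarity exactly, and to show that such local signs determine the whole matrix. The paper is also related to inverse optimal transport, where costs have been recovered for a given regularizer (Bao, Li, and Yang, 2025) or for none (Peyré, Poon, and Tron, 2026). Our argument allows the regularizer to be unknown.

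Section 2 treats finite type spaces. Section 3 presents the identification and estimation results for continuous types, and Section 4 concludes. Appendices A–C contain the proofs.

**Notation.** A prime denotes transposition. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm, $\operatorname{col}(C)$ is the column space, and $C^+$ is the Moore–Penrose inverse. We write $[a]_+=\max\{a,0\}$ and set $\operatorname{sgn}(0)=0$. A *rectangle* consists of two male types $x_1,x_2$ and two female types $y_1,y_2$. For a function $f(x,y)$, we put $f_{ij}=f(x_i,y_j)$ and
$$\Delta f=f_{11}+f_{22}-f_{12}-f_{21}.$$
When types are continuous, $f_x$ and $f_y$ are the partial gradients and $f_{xy}$ is the matrix of cross derivatives. The $j$-th coordinate of $x$ is $x^{(j)}$.

## 2 Finite-Type Model

There is a mass $n_x>0$ of men of each type $x\in\mathcal X$ and a mass $m_y>0$ of women of each type $y\in\mathcal Y$. The label $0$ denotes remaining single. A man of type $x$ draws tastes $(\epsilon_y)_{y\in\mathcal Y\cup\{0\}}$ from $\mathbf P_x$, and a woman of type $y$ draws $(\eta_x)_{x\in\mathcal X\cup\{0\}}$ from $\mathbf Q_y$. Their joint surplus is $\Phi_{xy}+\epsilon_y+\eta_x$. We maintain two conditions.

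- **F1** The sets $\mathcal X$ and $\mathcal Y$ are finite, and each has at least three elements.
- **F2** Each $\mathbf P_x$ and each $\mathbf Q_y$ has an everywhere positive Lebesgue density.

For $u\in\mathbb R^{\mathcal Y}$ and $u_0=0$, let $s_{xy}(u)$ be the $\mathbf P_x$-probability that $y$ maximizes $u_y+\epsilon_y$ over $\mathcal Y\cup\{0\}$. Define $\tilde s_{xy}(v)$ for women in the same way. As in Galichon and Salanié (2022), an equilibrium of the market $(\Phi,n,m)$ is a division of the surplus and a matching $\mu$ such that
$$U_{xy}+V_{xy}=\Phi_{xy},\qquad \mu_{xy}=n_xs_{xy}(U_{x\cdot})=m_y\tilde s_{xy}(V_{\cdot y}).\tag{2.1}$$

The one-market *rank order property* states that, of the two ways to pair four types, the one with the larger systematic surplus is the more frequent:
$$\operatorname{sgn}\Delta\Phi=\operatorname{sgn}(\mu_{11}\mu_{22}-\mu_{12}\mu_{21})\quad\text{on every rectangle.}\tag{2.2}$$
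Given a random sample of couples $(X_i,Y_i)$, $i=1,\dots,N$, it justifies choosing a surplus function $\Psi$ to maximize the score
$$S_N(\Psi)=\frac1{N(N-1)}\sum_{i\ne j}\operatorname{sgn}\{\Psi(X_i,Y_i)+\Psi(X_j,Y_j)-\Psi(X_i,Y_j)-\Psi(X_j,Y_i)\}.\tag{2.3}$$
The next theorem, proved in Appendix A, finds all taste distributions that support (2.2).

**Theorem 2.1.** *Under F1–F2, the following statements are equivalent.*

*(i) Property (2.2) holds in every market $(\Phi,n,m)$.*

*(ii) No market has a rectangle with $\Delta\Phi\cdot\Delta\log\mu<0$.*

*(iii) There are $\sigma,\tau>0$ and matrices $k,l$, with $\Delta(k+l)=0$ on every rectangle, such that for all types and all $u,v$,*
$$\frac{s_{xy_1}(u)}{s_{xy_2}(u)}=\frac{e^{(u_{y_1}+k_{xy_1})/\sigma}}{e^{(u_{y_2}+k_{xy_2})/\sigma}},\qquad \frac{\tilde s_{x_1y}(v)}{\tilde s_{x_2y}(v)}=\frac{e^{(v_{x_1}+l_{x_1y})/\tau}}{e^{(v_{x_2}+l_{x_2y})/\tau}}.$$

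*If these statements hold and the shocks $(\epsilon_y)_{y\in\mathcal Y}$ are independent under $\mathbf P_x$, then each is Gumbel with scale $\sigma$. The analogous conclusion holds for women.*

**Remark 2.1.** Suppose that (iii) fails, as it does for i.i.d. normal tastes. Take a market and a rectangle that violate (ii), and let $N_{xy}$ be the sample counts. The score is a positive multiple of $\sum(N_{11}N_{22}-N_{12}N_{21})\operatorname{sgn}\Delta\Psi$, where the sum runs over rectangles. Once all counts are positive, $\Psi_{xy}=\log N_{xy}$ maximizes every term at once. Hence, almost surely for large $N$, every unrestricted maximizer of (2.3) gives the wrong sign on that rectangle.

## 3 Continuous-Type Model

Types now range over open sets $\mathcal X\subset\mathbb R^{d_1}$ and $\mathcal Y\subset\mathbb R^{d_2}$, with positive integrable population densities $n$ and $m$. We describe tastes through acquaintances, following Dagsvik (1994) and Dupuy and Galichon (2014), but drop their distributional assumption.

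A man of type $x$ is acquainted with female types $Y^1,Y^2,\dots$. He attaches a shock $\epsilon_k\in[-\infty,\infty)$ to the $k$-th of them and a shock $\epsilon_0\in\mathbb R$ to remaining single. He selects the largest of $\epsilon_0$ and the values $U(x,Y^k)+\epsilon_k$, with ties going to the lowest index. Women behave symmetrically, with systematic utilities $V$.

- **C1** The types $Y^1,Y^2,\dots$ are i.i.d. with a positive density $q$ and are independent of $(\epsilon_k)_{k\ge0}$. Given $(\epsilon_k)_{k\ge1}$, the shock $\epsilon_0$ has a continuous, strictly increasing distribution function. The same holds for women, whose acquaintances have a positive density $p$. The researcher knows $p$ and $q$.

Let $H_x(u)$ be the sum, over $k\geq1$, of the probability that acquaintance $k$ is selected when her systematic utility is set equal to $u$. The partners demanded by men of type $x$ then have density $q(y)H_x(U(x,y))$. Define $\tilde H_y$ for women in the same way.

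- **C2** The market is in equilibrium. That is, $U$ and $V$ are measurable, the agents' maxima are attained almost surely, and for all $(x,y)$ we have $U+V=\Phi$ and
$$\mu(x,y)=n(x)q(y)H_x(U(x,y))=m(y)p(x)\tilde H_y(V(x,y))\in(0,\infty).\tag{3.1}$$

Let $\pi=\mu/\int\mu$ be the density of observed couples, and define
$$r(x,y)=\frac{\pi(x,y)}{p(x)q(y)}.$$

- **C3** There is a nonempty product of bounded open intervals $O\subset\mathcal X\times\mathcal Y$ on which $r$ is $C^1$ and $\Phi$ is $C^2$.

Assumption C1 is the continuum counterpart of exchangeability: shocks are unrelated to the partner types that receive them. Their joint law is unknown and may vary with the agent's own type. They may be dependent, and setting some of them to $-\infty$ allows a finite or random number of acquaintances. The meeting densities $p$ and $q$ may be uniform, or they may be the normalized population densities. The continuous logit is the case of Poisson shocks with exponential intensity. Assumption C3 is local, and $O$ may be arbitrarily small.

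**Example 3.1.** Let $n=p$ and $m=q$, and give each agent one acquaintance, with shock zero. Let men's outside options be $a(x)+\sigma(x)\zeta$ and women's be $b(y)+\tau(y)\zeta$. Here $\sigma,\tau>0$, and each agent's $\zeta$ has a smooth, strictly increasing distribution function $F$. Then (3.1) requires $(U-a)/\sigma=(V-b)/\tau$, so the unique equilibrium has
$$\mu(x,y)=p(x)q(y)\,F\!\left(\frac{\Phi(x,y)-a(x)-b(y)}{\sigma(x)+\tau(y)}\right).\tag{3.2}$$
Assumptions C1–C3 hold whenever $\Phi,a,b,\sigma,\tau$ are smooth.

### 3.1 Identification

The function $H_x$ is increasing, so $r(x,\cdot)$ ranks partners in the same order as $U(x,\cdot)$. This is the single-agent rank ordering of Manski (1975). Likewise, $r(\cdot,y)$ ranks partners as $V(\cdot,y)$ does. Following Graham (2011, 2013) and Fox (2018), we add four such comparisons so that the transfers cancel:
$$\Delta\Phi=(U_{11}-U_{12})+(U_{22}-U_{21})+(V_{11}-V_{21})+(V_{22}-V_{12}).\tag{3.3}$$

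**Lemma 3.1.** *Under C1–C2, if $\min\{r_{11},r_{22}\}\ge\max\{r_{12},r_{21}\}$, then $\Delta\Phi\ge0$. If the first inequality is strict, so is the second.*

Call a rectangle *balanced* if $r_{11}=r_{22}$ and $r_{12}=r_{21}$. Applying the lemma with both orderings of $y_1,y_2$ gives
$$\operatorname{sgn}\Delta\Phi=\operatorname{sgn}(r_{11}-r_{12})\quad\text{on balanced rectangles.}\tag{3.4}$$
Thus the rank order property is valid on balanced rectangles for every taste distribution allowed by C1. We call a candidate surplus $\Psi$ *admissible* if, for every rectangle in $O$,
$$\min\{r_{11},r_{22}\}>\max\{r_{12},r_{21}\}\ \Rightarrow\ \Delta\Psi\ge0.\tag{3.5}$$
Admissibility depends only on observables. Two markets are *observationally equivalent* if they satisfy C1–C3 with the same $p,q,O$ and have the same distribution of couples.

Consider first the bilinear surplus
$$\Phi(x,y)=x'Ay+\alpha(x)+\beta(y),\tag{3.6}$$
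where $A$ is the affinity matrix and $\alpha,\beta$ are unknown functions. The scale of $A$ cannot be identified, because utilities and shocks can be rescaled together.

**Theorem 3.1.** *(i) Suppose C1–C3 and (3.6) hold, with $\operatorname{rank}A\ge3$. Then $x'By$ is admissible if and only if $B=cA$ for some $c\ge0$. Every observationally equivalent market with a bilinear surplus has affinity matrix $cA$ for some $c>0$.*

*(ii) Suppose $\operatorname{rank}A\le2$ and $\mathcal X,\mathcal Y$ are bounded. For any $p,q$, there are three observationally equivalent markets with the same $(n,m,\mu)$ whose affinity matrices are $A$, $-A$, and $0$.*

The proof is in Appendix B. Its first step shows that small balanced rectangles exist with sides approaching any directions $u\perp r_x$ and $v\perp r_y$. By (3.4), they reveal the sign of $u'Av$, and hence the restriction of $A$ to these directions up to scale. At a single point, this leaves a perturbation of rank at most two undetermined. The second step shows that, when $\operatorname{rank}A\ge3$, equilibrium forces $r_x$ and $r_y$ to vary enough to rule out every such perturbation. No separate condition on the variation in the data is therefore needed.

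The same reasoning applies without a parametric surplus. Let $d_1=d_2=J$ and
$$\Phi(x,y)=\sum_{j=1}^J\phi_j(x^{(j)},y^{(j)})+\alpha(x)+\beta(y).\tag{3.7}$$
Let $O_j$ be the projection of $O$ on $(x^{(j)},y^{(j)})$. Each $\phi_j$ is an unknown $C^2$ function on $O_j$, with cross derivative $D_j$.

**Theorem 3.2.** *Suppose C1–C3 and (3.7) hold. Suppose also that, for at least three indices $j$, $D_j$ is nonzero on a dense subset of $O_j$. Then every admissible $C^2$ function of the form (3.7) has cross derivatives $(cD_1,\dots,cD_J)$ on $O$ for a single constant $c\ge0$. If it is the surplus of an observationally equivalent market, then $c>0$.*

Theorem 3.2 identifies ratios of complementarities across attributes, which are the objects studied by Fox (2010). It does so from assumptions on tastes, under which (2.2) may be false.

**Remark 3.1.** The proofs of Theorems 3.1(i) and 3.2 use C1–C2 only through Lemma 3.1. That lemma also holds if $\Phi(x,y)=a(x)+b(y)+g(r(x,y))$ for a strictly increasing $g$. This is the first-order condition, where the plan is positive, of optimal transport regularized by a strictly convex, differentiable divergence. The two results therefore identify transport costs when the divergence is unknown.

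### 3.2 Maximum Score Estimation

Identification does not make maximum score estimation consistent. Let $\hat B_N$ be any maximizer of (2.3) over $\Psi=x'By$ with $\|B\|=1$.

**Theorem 3.3.** *Let $\mathcal X,\mathcal Y$ be bounded. Fix any $p,q$, any matrix $A$, any unit vectors $e\in\mathbb R^{d_1}$ and $f\in\mathbb R^{d_2}$, and any $\delta>0$. There is a market satisfying C1–C3, with $\Phi=x'Ay$, in which*
$$\limsup_{N\to\infty}\|\hat B_N-ef'\|\le\delta\quad\text{almost surely.}$$

For instance, $A$ may be the $3\times3$ identity matrix, which is identified, while the estimator reports that the first attributes are substitutes and that the others hardly matter. The theorem concerns criterion (2.3), which counts all pairs of couples equally. The estimators below use only comparisons that the model justifies.

### 3.3 Inequality-Based Estimator

Let $Z_i=(X_i,Y_i)$, $i=1,\dots,N$, be i.i.d. with density $\pi$. Given a density estimator $\hat\pi$, set $\hat r=\hat\pi/(pq)$. Two points $z_1,z_2\in O$ determine a rectangle in $O$. Define
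$$\hat{\mathcal L}(B)=\int_{O\times O}\big[\min\{\hat r_{11},\hat r_{22}\}-\max\{\hat r_{12},\hat r_{21}\}\big]_+\,\big[-(x_1-x_2)'B(y_1-y_2)\big]_+\,dz_1dz_2,$$
and let $\tilde A$ minimize $\hat{\mathcal L}$ over $\|B\|=1$. The criterion is convex in $B$ and penalizes only violations of (3.5). Weighting one-sided sign violations by a first-step estimate is a device taken from the discrete choice estimators of Gao and Li (2020) and Ouyang and Yang (2023).

**Theorem 3.4.** *Suppose that the conditions of Theorem 3.1(i) hold, that $pq$ is bounded away from zero on $O$, and that $\int_O|\hat\pi-\pi|\overset p\to0$. Then $\tilde A\overset p\to A/\|A\|$.*

The condition on $\hat\pi$ requires no further smoothness. Let $d=d_1+d_2$. A kernel estimator based on a probability density is $L^1$-consistent for every $\pi$ if its bandwidth satisfies $h\to0$ and $Nh^d\to\infty$ (Devroye, 1983).

### 3.4 Eigenvector Estimator and Inference

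With more smoothness, the inequalities become linear restrictions on $A$. Define
$$\Pi_1=\|r_x\|^2I-r_xr_x',\qquad \Pi_2=\|r_y\|^2I-r_yr_y',\qquad M=\Pi_1r_{xy}\Pi_2.$$
Lemma B.5 shows that $M$ is a nonnegative multiple of $\Pi_1A\Pi_2$ at each point. For a weight $w$, define the symmetric positive semidefinite matrix $G$ by
$$\operatorname{vec}(B)'G\operatorname{vec}(B)=\int w\,\big\{\|M\|^2\|\Pi_1B\Pi_2\|^2-\langle M,\Pi_1B\Pi_2\rangle^2\big\}\,dz.\tag{3.8}$$
Then $\theta=\operatorname{vec}(A)/\|A\|$ satisfies $G\theta=0$.

Let $\hat\pi(z)=(Nh^d)^{-1}\sum_iK((z-Z_i)/h)$, and let hats denote the quantities computed from $\hat\pi$. Our estimator $\hat\theta=\operatorname{vec}(\hat A)$ is a unit eigenvector of $\hat G$ for its smallest eigenvalue. Its sign is chosen so that $\int w\langle\hat M,\hat\Pi_1\hat A\hat\Pi_2\rangle\ge0$. Ahn, Ichimura, Powell, and Ruud (2018) use an eigenvector estimator for index models. Averaging kernel derivatives to reach the parametric rate goes back to Powell, Stock, and Stoker (1989).

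- **C4** The functions $\pi,p,q$ are $C^\kappa$ on $O$ for an integer $\kappa>d+4$. The weight $w\ge0$ is $C^\infty$, is not identically zero, and has compact support in $O$.
- **C5** The kernel $K$ is $C^\infty$ with compact support, integrates to one, and has vanishing moments of orders $1,\dots,\kappa-1$. The bandwidth satisfies $Nh^{2\kappa}\to0$ and $Nh^{2d+8}\to\infty$.

To state the influence function, collect the derivatives $\partial^\nu\pi(z)$, $|\nu|\le2$, in a vector $\mathbf j(z)$. Since $r=\pi/(pq)$, the integrand of (3.8) gives $G=\int w(z)\Gamma(z,\mathbf j(z))\,dz$. Here $\Gamma(z,j)$ is a known symmetric matrix whose entries are homogeneous polynomials in $j$ of a common degree. Put $\Gamma_\nu=\partial\Gamma/\partial j_\nu$ and
$$\psi(z)=\sum_{|\nu|\le2}(-1)^{|\nu|}\,\partial^\nu\big\{w(z)\Gamma_\nu(z,\mathbf j(z))\theta\big\},\qquad \Omega=\int\psi\psi'\pi.\tag{3.9}$$

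**Theorem 3.5.** *Under the conditions of Theorem 3.1(i) and C4–C5, the null space of $G$ is spanned by $\theta$, and*
$$\sqrt N(\hat\theta-\theta)=-G^+\frac1{\sqrt N}\sum_{i=1}^N\psi(Z_i)+o_p(1)\overset d\to\mathcal N(0,G^+\Omega G^+).$$
*Substituting $(\hat\pi,\hat\theta)$ in (3.9) estimates $\Omega$ consistently. Setting the smallest eigenvalue of $\hat G$ to zero and taking the Moore–Penrose inverse estimates $G^+$ consistently.*

Confidence intervals for ratios of entries of $A$ follow by the delta method.

## 4 Conclusions

In separable matching models, the rank order property is a logit property. It remains valid on balanced rectangles under exchangeable tastes, and this suffices to point identify an affinity matrix of rank at least three from one market. The rank threshold cannot be lowered. Under additional smoothness, the matrix can be estimated at the parametric rate.

Several questions remain. Our positive results require continuous types and known meeting densities. Theorem 3.1(ii) shows that a matrix of rank one or two is unidentified in some markets, but it does not describe all such markets. Finally, Assumption C4 is demanding when there are many attributes, and we have not studied efficiency or finite-sample performance.

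# Appendix

## A Proofs for the Finite-Type Model

We begin with the standard inversion of choice probabilities (see Galichon and Salanié, 2022). The map $s_{x\cdot}$ is the gradient of
$$W(u)=\mathbb E\big[\max_y(u_y+\epsilon_y)-\max_y\epsilon_y\big],$$
where the maxima include $y=0$. Under F2, $W$ is $C^1$ and strictly convex. Let $s$ have positive entries with sum below one. For $u\ne0$, as $\lambda\to\infty$,
$$W(\lambda u)/\lambda\to\max\{0,\max_yu_y\}>s'u.$$
Hence $W(u)-s'u$ has a unique minimizer. It follows that $s_{x\cdot}$ is a continuous bijection onto the open simplex, and so a homeomorphism by invariance of domain.

Consequently, every positive table $\mu=(\mu_{xy},\mu_{x0},\mu_{0y})$, including singles, is the equilibrium of exactly one market, whose surplus is continuous in $\mu$. The vector $U_{x\cdot}$ depends only on row $x$ of the table and is unchanged when that row is rescaled. The same holds for $V_{\cdot y}$ and column $y$.

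**Proof of Theorem 2.1.** Under (iii), $\Delta\Phi=(\sigma+\tau)\Delta\log\mu$, which gives (i). Clearly (i) implies (ii).

Assume (ii), and fix $x_1\ne x_2$ and $y_1\ne y_2$. If $\Delta\log\mu=0$, perturbing $\mu_{11}$ in both directions and using continuity gives $\Delta\Phi=0$. That is,
$$(U_{11}-U_{12})-(U_{21}-U_{22})+(V_{11}-V_{21})-(V_{12}-V_{22})=0.\tag{A.1}$$
Any positive row $x_1$ can be completed to a table with $\Delta\log\mu=0$. Changing the entries of this row outside columns $y_1,y_2$ preserves $\Delta\log\mu=0$ and the last three terms of (A.1). Hence $U_{11}-U_{12}$ depends only on $(\mu_{11},\mu_{12})$. By scale invariance, there are continuous functions $g_x^{y_1y_2}$ such that, for every table,
$$U_{xy_1}-U_{xy_2}=g_x^{y_1y_2}\big(\log(\mu_{xy_1}/\mu_{xy_2})\big).$$

For three distinct female types, this gives
$$g_x^{y_1y_2}(a)+g_x^{y_2y_3}(b)=g_x^{y_1y_3}(a+b)\qquad(a,b\in\mathbb R).$$
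After subtracting their values at zero, the three functions coincide and are additive. They are therefore affine with a common slope. Also $g_x^{y_2y_1}(a)=-g_x^{y_1y_2}(-a)$. Any two pairs are linked by overlapping triples, so the slope $\sigma_x$ is the same for all pairs. The intercepts add along triples, so they can be written as $k_{xy_2}-k_{xy_1}$.

Thus $U_{xy}+k_{xy}-\sigma_x\log\mu_{xy}$ does not depend on $y\in\mathcal Y$. Raising $U_{xy_1}$ cannot lower $s_{xy_1}/s_{xy_2}$, so $\sigma_x>0$. Symmetrically, there are $\tau_y>0$ and $l$ such that $V_{xy}+l_{xy}-\tau_y\log\mu_{xy}$ does not depend on $x\in\mathcal X$. Equation (A.1) becomes
$$(\sigma_{x_1}-\sigma_{x_2})\log\frac{\mu_{11}}{\mu_{12}}+(\tau_{y_1}-\tau_{y_2})\log\frac{\mu_{11}}{\mu_{21}}=\Delta(k+l).$$
The two logarithms vary freely subject to $\Delta\log\mu=0$. Hence $\sigma_x$ and $\tau_y$ are constant and $\Delta(k+l)=0$, which proves (iii).

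For the last assertion, add a constant to every $u_y$, $y\in\mathcal Y$, and let it tend to infinity. By (iii), the choice probabilities without the outside option are logit. These probabilities give the joint distribution function of the differences $(\epsilon_y-\epsilon_{y_1})_{y\in\mathcal Y\setminus\{y_1\}}$. The differences thus have the same law as those of independent Gumbel variables with locations $k_{xy}$ and scale $\sigma$.

Kotlarski's (1967) lemma states that the laws of three independent variables are determined, up to a common shift, by the joint law of their two differences from the third, provided that its characteristic function has no zeros. The Gumbel characteristic function has no zeros, so the assertion follows. For identically distributed shocks, this last step is due to Yellott (1977). ∎

## B Proofs for the Continuous-Type Model

### B.1 Proof of Theorem 3.1

Call $z\in O$ *regular* if $r_x(z)\ne0$ and $r_y(z)\ne0$. At such a point, let
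$$T(z)=\{(u,v):u'r_x(z)=0,\ v'r_y(z)=0\}.$$
We use four lemmas, proved in Appendix C. The first is linear algebra. The second extracts the information in small rectangles. The third restricts the gradients of $r$, and the fourth combines information across points. The last three maintain C1–C3.

**Lemma B.1.** *(i) Let $b_1\ne0$ and $b_2$ be bilinear forms on a product of finite-dimensional real spaces. If $b_1(u,v)>0$ implies $b_2(u,v)\ge0$, then $b_2=cb_1$ for some $c\ge0$.*

*(ii) Let $\xi,\zeta\ne0$, and suppose $u'Cv=0$ for all $u\perp\xi$ and $v\perp\zeta$. Then $\operatorname{rank}C\le2$. If $C\ne0$, then $\xi\in\operatorname{col}(C)$ or $\zeta\in\operatorname{col}(C')$.*

**Lemma B.2.** *Let $z$ be regular, with $\operatorname{rank}\Phi_{xy}(z)\ge3$. If $\Psi$ is $C^2$ and admissible, there is $c(z)\ge0$ such that*
$$u'\{\Psi_{xy}(z)-c(z)\Phi_{xy}(z)\}v=0\quad\text{for all }(u,v)\in T(z).$$
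*Moreover, $O$ contains a rectangle with $r_{11}=r_{22}>r_{12}=r_{21}$.*

**Lemma B.3.** *(i) If $\operatorname{rank}\Phi_{xy}\ge3$ on a dense subset of $O$, the regular points form an open dense subset of $O$.*

*(ii) If a fixed vector $\xi$ satisfies $\xi'r_x=0$ on an open set of regular points, then $\Phi_{xy}'\xi\in\operatorname{span}(r_y)$ on that set. Symmetrically, $\zeta'r_y=0$ on such a set implies $\Phi_{xy}\zeta\in\operatorname{span}(r_x)$ there.*

**Lemma B.4.** *Let (3.6) hold with $\operatorname{rank}A\ge3$. Suppose that, at each $z$ in a nonempty open set of regular points, there is a real $c(z)$ with $u'(B-c(z)A)v=0$ on $T(z)$. Then $c(z)$ equals a constant $c$, and $B=cA$.*

**Proof of Theorem 3.1.** (i) Nonnegative multiples of $x'Ay$ are admissible by Lemma 3.1. Conversely, let $x'By$ be admissible. By Lemma B.3(i), the regular points form a nonempty open set. Lemmas B.2 and B.4 then give $B=cA$ with $c\ge0$.

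Now let $B$ be the affinity matrix of an observationally equivalent market. By continuity, the two markets have the same $r$ on $O$. Lemma 3.1, applied to the second market, shows that $x'By$ is admissible. It also shows that the double difference of $x'By$ is strictly positive on the rectangle supplied by Lemma B.2. Hence $c>0$.

(ii) Write $A=e\tilde f'+\tilde ef'$, and let $\lambda\in\{1,-1,0\}$. In Example 3.1, take $\Phi=\lambda x'Ay$ and
$$\sigma(x)=\rho+\lambda\tilde e'x,\qquad \tau(y)=\rho+\lambda\tilde f'y,$$
$$a(x)=-(2\rho+\lambda\tilde e'x)\,e'x,\qquad b(y)=-(2\rho+\lambda\tilde f'y)\,f'y.$$
Choose $\rho$ large enough that $\sigma$ and $\tau$ are positive for all three values of $\lambda$. Expanding the product shows that
$$\Phi-a-b=(\sigma+\tau)(e'x+f'y).$$
By (3.2), $\mu=pq\,F(e'x+f'y)$ in all three markets. ∎

### B.2 Proof of Theorem 3.2

Label the three indices $1,2,3$, and let $e_j$ be the coordinate vectors. We have $\Phi_{xy}=\operatorname{diag}(D_1,\dots,D_J)$. By Lemma B.3(i), the set $O^*$ of regular points with $D_1D_2D_3\ne0$ is open and dense in $O$.

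We claim that no set $\{e_j'r_x=0\}$ with $j\le3$ has an interior point in $O^*$. Otherwise, Lemma B.3(ii) gives $D_je_j\in\operatorname{span}(r_y)$ on an open subset of $O^*$. Then $e_l'r_y=0$ there for both indices $l\in\{1,2,3\}\setminus\{j\}$. A second application gives $D_le_l\in\operatorname{span}(r_x)$ for both, which is impossible. The same claim holds for $r_y$. Hence, on a dense open subset of $O^*$, the first three coordinates of both $r_x$ and $r_y$ are nonzero.

Let $\Psi$ be admissible and additive, with cross derivatives $E_j$. At a point $z$ of that dense subset, Lemmas B.2 and B.1(ii) apply to the diagonal matrix $C=\Psi_{xy}-c(z)\Phi_{xy}$. It has rank at most two, so its column space is spanned by at most two coordinate vectors and contains neither $r_x$ nor $r_y$. Therefore $C=0$.

By continuity, $E_jD_1=E_1D_j$ throughout $O$ for every $j$. The arguments of different components vary independently. Fix the argument of component 2 at a point where $D_2\ne0$. This gives $E_1=cD_1$ on $O_1$ for a constant $c$. Next fix the argument of component 1 at a point where $D_1\ne0$. This gives $E_j=cD_j$ for all $j\ge2$. Finally, $c=c(z)\ge0$. For an observationally equivalent market, $c>0$ follows as in the proof of Theorem 3.1. ∎

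### B.3 Proof of Theorem 3.3

Choose $c_0$ such that $g(x)=c_0+e'x\ge1$ on $\mathcal X$. For $\rho\ge1$, take $\sigma=\rho/g$, $\tau=1$, $a=0$, and $b(y)=-\rho f'y$ in Example 3.1. The argument of $F$ in (3.2) is
$$t_\rho(x,y)=\frac{x'Ay+\rho f'y}{1+\rho/g(x)}.$$
It is bounded in absolute value by a constant $\bar t$ that does not depend on $\rho$. As $\rho\to\infty$, it converges uniformly to $t_\infty=g(x)f'y$. Choose $F$ with $F(t)=e^{t-\bar t}/2$ for $t\le\bar t$. Then the density of couples $\pi_\rho\propto pq\,e^{t_\rho}$ converges in $L^1$ to $\pi_\infty\propto pq\,e^{t_\infty}$.

Let $\bar S_\rho(B)$ be the expected score under $\pi_\rho$, for $\rho\le\infty$. The $L^1$ convergence gives $\sup_B|\bar S_\rho-\bar S_\infty|\to0$. Write $\pi$ for $\pi_\infty$, and put $u=x_1-x_2$ and $v=y_1-y_2$. Exchanging $y_1$ and $y_2$ in the integral shows that
$$\bar S_\infty(B)=\frac12\int(\pi_{11}\pi_{22}-\pi_{12}\pi_{21})\operatorname{sgn}(u'Bv)\,dz_1dz_2.$$
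Since $\Delta\log\pi=(e'u)(f'v)$, the matrix $ef'$ maximizes the integrand pointwise. Any other maximizer $B$ must give $u'Bv$ the sign of $(e'u)(f'v)$ for almost all $(u,v)$ near the origin. By continuity and homogeneity, $(e'u)(f'v)>0$ then implies $u'Bv\ge0$ for all $u,v$. Lemma B.1(i) shows that $ef'$ is the only maximizer of unit norm.

For $B\ne0$, we have $u'Bv\ne0$ almost everywhere, so $\bar S_\infty$ is continuous on the unit sphere. There is thus a $\gamma>0$ such that $\bar S_\infty(B)\le\bar S_\infty(ef')-\gamma$ whenever $\|B\|=1$ and $\|B-ef'\|\ge\delta$. Fix $\rho$ with $\sup_B|\bar S_\rho-\bar S_\infty|<\gamma/4$.

The kernels $\operatorname{sgn}\langle B,uv'\rangle$ are differences of indicators of half-spaces in $uv'$, so they form a bounded Euclidean class. For such classes, U-statistics converge to their means uniformly and almost surely (Nolan and Pollard, 1987). Hence, almost surely, $\sup_B|S_N-\bar S_\infty|<\gamma/2$ for all large $N$. This forces $\|\hat B_N-ef'\|<\delta$. ∎

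### B.4 Proof of Theorem 3.4

Let $\mathcal L$ be the criterion computed from $r$. It is finite and continuous, because $O$ is bounded and $r$ is integrable on $O$. Its integrand is nonnegative and continuous, so $\mathcal L(B)=0$ exactly when $x'By$ is admissible. By Theorem 3.1, $A/\|A\|$ is the unique minimizer of $\mathcal L$ on the unit sphere.

The estimated and true weights differ by at most $\sum_{i,j}|\hat r_{ij}-r_{ij}|$. Therefore, for a constant $C$,
$$\sup_{\|B\|=1}|\hat{\mathcal L}(B)-\mathcal L(B)|\le C\int_O|\hat\pi-\pi|\overset p\to0.$$
Consistency follows because the sphere is compact. ∎

### B.5 Proof of Theorem 3.5

We need two more lemmas, also proved in Appendix C. The first shows that the criterion is not degenerate. The second controls the first-step error.

**Lemma B.5.** *Suppose the conditions of Theorem 3.1(i) hold and $r$ is $C^2$ on $O$. At every $z\in O$, we have $M=c(z)\Pi_1A\Pi_2$ for some $c(z)\ge0$. Moreover, $M\ne0$ on an open dense subset of $O$.*

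**Lemma B.6.** *Let $\delta_{N,a}=h^{\kappa-a}+(Nh^{d+2a})^{-1/2}$ for $a\in\{2,4\}$. Under C4–C5, for $|\nu|\le a$ and each fixed $k\ge2$,*
$$\sup_{z\in\operatorname{supp}w}\mathbb E|\partial^\nu\hat\pi(z)-\partial^\nu\pi(z)|^k=O(\delta_{N,a}^k).$$
*Furthermore, $\sqrt N\delta_{N,2}^2\to0$ and $\delta_{N,4}\to0$.*

**Proof of Theorem 3.5.**

*Null space.* By the Cauchy–Schwarz inequality, $\Gamma(z,j)$ is positive semidefinite for every $j$. Lemma B.5 gives $\theta'\Gamma(z,\mathbf j(z))\theta=0$, so $G\theta=0$.

Conversely, suppose $G\operatorname{vec}(B)=0$. The set $\{w>0,\ M\ne0\}$ is nonempty and open, and its points are regular. On this set, the Cauchy–Schwarz inequality in (3.8) is an equality. Hence $\Pi_1B\Pi_2$ is a multiple of $M$, and so of $\Pi_1A\Pi_2$. Lemma B.4 shows that $B$ is a multiple of $A$.

*Linearization.* The matrix $\Gamma$ is polynomial in $j$, with coefficients that are bounded on $\operatorname{supp}w$. Lemma B.6, together with the inequalities of Hölder and Markov, gives
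$$\hat G=G+\sum_{|\nu|\le2}\int w\,\Gamma_\nu(z,\mathbf j(z))\,\partial^\nu(\hat\pi-\pi)\,dz+O_p(\delta_{N,2}^2).\tag{B.1}$$
In particular, $\hat G\overset p\to G$. The nonnegative polynomial $j\mapsto\theta'\Gamma(z,j)\theta$ vanishes at $\mathbf j(z)$, so its gradient vanishes there too. Using this fact and integrating by parts in (B.1), we get
$$\theta'\hat G\theta=o_p(N^{-1/2}),\qquad \hat G\theta=\int\psi\,(\hat\pi-\pi)+o_p(N^{-1/2}).\tag{B.2}$$

The function $\psi$ is continuous and has compact support. Integration by parts and Euler's identity for homogeneous polynomials show that $\int\psi\pi$ is a multiple of $G\theta$. Hence $\mathbb E\psi(Z_i)=0$.

Next, $\int\psi\hat\pi=N^{-1}\sum_i\psi_h(Z_i)$, where $\psi_h(z)=\int\psi(z+ht)K(t)\,dt$ converges uniformly to $\psi$. By a Taylor expansion and C5,
$$\mathbb E\psi_h(Z_i)=\int\psi\,(\mathbb E\hat\pi-\pi)=O(h^\kappa)=o(N^{-1/2}).$$
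Thus both the mean and the variance of $N^{-1/2}\sum_i(\psi_h-\psi)(Z_i)$ tend to zero, and
$$\hat G\theta=\frac1N\sum_i\psi(Z_i)+o_p(N^{-1/2}).\tag{B.3}$$

*The eigenvector.* Zero is a simple eigenvalue of $G$, so $\hat\theta$ approaches $\{\theta,-\theta\}$ in probability. Lemma B.5 gives $\int w\langle M,\Pi_1A\Pi_2\rangle>0$, and Lemma B.6 shows that $\int w\,\hat\Pi_1\hat M\hat\Pi_2$ converges in probability to $\int w\,\Pi_1M\Pi_2$. The sign convention therefore yields $\hat\theta\overset p\to\theta$.

The smallest eigenvalue of $\hat G$ lies in $[0,\theta'\hat G\theta]$, so (B.2) gives $\hat G\hat\theta=o_p(N^{-1/2})$. It follows that
$$G(\hat\theta-\theta)=-\hat G\theta+o_p(\|\hat\theta-\theta\|)+o_p(N^{-1/2}).$$
We have $G^+G=I-\theta\theta'$ and $\theta'(\hat\theta-\theta)=-\|\hat\theta-\theta\|^2/2$. Multiplying by $G^+$ therefore gives
$$\hat\theta-\theta=-G^+\hat G\theta+o_p(\|\hat\theta-\theta\|)+o_p(N^{-1/2}).$$
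Together with (B.3), this gives first the $\sqrt N$ rate and then the linear representation. The central limit theorem gives the limit law.

*Variance estimation.* The plug-in estimator of $\Omega$ is an integral, over $\operatorname{supp}w$, of a polynomial in $\hat\theta$ and the derivatives of $\hat\pi$ up to order four. Its coefficients are bounded, so Lemma B.6 with $a=4$ gives consistency. The claim about $G^+$ follows from $\hat G\overset p\to G$, because all but one of the eigenvalues of $G$ are positive. ∎

## C Proofs of Technical Lemmas

**Proof of Lemma 3.1.** Let $F_x(\cdot\mid\epsilon)$ be the conditional distribution function of $\epsilon_0$ given $\epsilon=(\epsilon_k)_{k\ge1}$. Let $\mathcal E_k(u)$ be the event that $u+\epsilon_k$ exceeds $U(x,Y^l)+\epsilon_l$ strictly for $1\le l<k$ and weakly for $l>k$. By C1,
$$H_x(u)=\sum_{k\ge1}\mathbb E\big[F_x(u+\epsilon_k\mid\epsilon)\,1_{\mathcal E_k(u)}\big].$$
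Both factors are nondecreasing in $u$. If $0<H_x(u)<\infty$, then $\mathcal E_k(u)\cap\{\epsilon_k>-\infty\}$ has positive probability for some $k$. On this event, the first factor is strictly increasing. Hence $H_x(\bar u)>H_x(u)$ for all $\bar u>u$.

By (3.1), $r(x,\cdot)$ is a positive multiple of $H_x(U(x,\cdot))$, which is positive and finite. Thus $r(x,y_1)-r(x,y_2)$ has the sign of $U(x,y_1)-U(x,y_2)$. The same argument applies to $r(\cdot,y)$ and $V(\cdot,y)$. The hypothesis makes all four terms of (3.3) nonnegative, and its strict version makes them positive. ∎

**Proof of Lemma B.1.** (i) A linear functional that is nonnegative wherever a nonzero functional $\ell$ is positive vanishes on $\ker\ell$. It is therefore a nonnegative multiple of $\ell$. Hence $b_2(u,\cdot)=c(u)b_1(u,\cdot)$ with $c(u)\geq 0$ whenever $b_1(u,\cdot)\ne0$. Likewise, $b_2(\cdot,v)=\tilde c(v)b_1(\cdot,v)$ whenever $b_1(\cdot,v)\ne0$.

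Given two such vectors $u_1,u_2$, choose $v$ outside the kernels of both $b_1(u_1,\cdot)$ and $b_1(u_2,\cdot)$. Then $c(u_1)=\tilde c(v)=c(u_2)$. Thus $b_2=cb_1$ on a dense set, and hence everywhere.

(ii) The matrix $C$ maps the hyperplane $\zeta^\perp$ into $\operatorname{span}(\xi)$, so its rank is at most two. If the image of $\zeta^\perp$ is nonzero, then $\xi\in\operatorname{col}(C)$. Otherwise every row of $C$ is a multiple of $\zeta'$, and $C\ne0$ gives $\zeta\in\operatorname{col}(C')$. ∎

**Proof of Lemma B.2.** Write $z=(x,y)$, evaluate gradients at $z$, and fix $(u,v)\in T(z)$. For $t=(t_1,t_2)$ in the closed unit disc, put
$$u_t=u+t_1\frac{r_x}{\|r_x\|^2},\qquad v_t=v+t_2\frac{r_y}{\|r_y\|^2}.$$
For small $s>0$, consider the rectangle
$$x_1=x+su_t,\quad x_2=x-su_t,\quad y_1=y+sv_t,\quad y_2=y-sv_t,$$
and the continuous map
$$R_s(t)=\frac1{4s}\big(r_{11}+r_{12}-r_{21}-r_{22},\ \ r_{11}-r_{12}+r_{21}-r_{22}\big).$$
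The rectangle is balanced exactly when $R_s(t)=0$.

Differentiability of $r$ at $z$ gives $\gamma_s=\sup_t\|R_s(t)-t\|\to0$ as $s\to0$. For small $s$, the map $t\mapsto t-R_s(t)$ sends the closed disc of radius $\gamma_s$ into itself. By Brouwer's theorem, $R_s$ has a zero $t(s)$ in that disc. Along the resulting balanced rectangles, $t(s)\to0$, so
$$\frac{\Delta\Phi}{4s^2}\to u'\Phi_{xy}(z)v,\qquad \frac{\Delta\Psi}{4s^2}\to u'\Psi_{xy}(z)v.$$

Suppose $u'\Phi_{xy}(z)v>0$. Then (3.4) gives $r_{11}=r_{22}>r_{12}=r_{21}$ for small $s$. Admissibility gives $\Delta\Psi\ge0$, and hence $u'\Psi_{xy}(z)v\ge0$.

By Lemma B.1(ii) and the rank condition, the form $u'\Phi_{xy}(z)v$ is not identically zero on $T(z)$. Thus the strictly ordered rectangles just constructed do exist, and Lemma B.1(i) gives the proportionality. ∎

**Proof of Lemma B.3.** (i) The sets $\{r_x\ne0\}$ and $\{r_y\ne0\}$ are open. By symmetry, it suffices to show that the first is dense.

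Suppose $r_x=0$ on an open box, so that $r$ depends only on $y$ there. If $r(y_1)=r(y_2)$, then (3.4) gives $\Delta\Phi=0$ for all $x_1,x_2$ in the box. Hence $\Phi_x(x,y_1)=\Phi_x(x,y_2)$.

Choose a point $(x,y)$ of the box where $\operatorname{rank}\Phi_{xy}\ge3$. By the inverse function theorem, $\Phi_x(x,\cdot)$ is injective on a suitable small two-dimensional disc through $y$. Then $r$ is also injective on that disc. This is impossible, because a continuous real function cannot be injective on a circle.

(ii) Fix $(x,y)$ in the open set and $v\perp r_y(x,y)$. By the implicit function theorem, there is a $C^1$ curve $y(t)$ with $y(0)=y$, $\dot y(0)=v$, and $r(x,y(t))=r(x,y)$. Near this point, $r$ is constant in the direction $\xi$. So $r$ takes the same value at all four corners of the rectangle with male types $x,x+s\xi$ and female types $y,y(t)$.

By (3.4), $\Delta\Phi=0$ on this rectangle. Dividing by $st$ and letting $s,t\to0$ gives $\xi'\Phi_{xy}v=0$. Since $v\perp r_y$ was arbitrary, $\Phi_{xy}'\xi\in\operatorname{span}(r_y)$. The other statement is symmetric. ∎

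**Proof of Lemma B.4.** By Lemma B.1(ii), $\operatorname{rank}(B-c(z)A)\le2$. Choose a nonzero $3\times3$ minor of $A$. The corresponding minor of $B-cA$ is a cubic polynomial in $c$ that vanishes at every $c(z)$. Hence $c(z)$ takes at most three values $c_i$. Put $C_i=B-c_iA$.

Suppose that every $C_i$ is nonzero. By Lemma B.1(ii), the open set is covered by the finitely many relatively closed sets $\{r_x\in\operatorname{col}(C_i)\}$ and $\{r_y\in\operatorname{col}(C_i')\}$. One of them has nonempty interior. By symmetry, we may assume that, on a nonempty open set $O_0$ of regular points, $r_x$ lies in a fixed subspace $E$ of dimension at most two.

Since $\operatorname{rank}A\ge3$, there is a vector $\xi\perp E$ with $f=A'\xi\ne0$. By Lemma B.3(ii), $r_y$ is a multiple of $f$ throughout $O_0$. Thus every $\zeta\perp f$ satisfies $\zeta'r_y=0$ on $O_0$. Fix $z\in O_0$. A second application of Lemma B.3(ii) shows that $A$ maps the hyperplane $f^\perp$ into the line spanned by $r_x(z)$. Hence $\operatorname{rank}A\le2$, a contradiction.

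Therefore $B=cA$ for some $c$. The bound $\operatorname{rank}((c-c(z))A)\le2$ then gives $c(z)=c$. ∎

**Proof of Lemma B.5.** At a point that is not regular, $\Pi_1=0$ or $\Pi_2=0$, and the first claim is trivial. The function $r$ itself satisfies (3.5). At a regular point, the first claim is therefore Lemma B.2 with $\Psi=r$.

For the second claim, suppose $M=0$ on a nonempty open set. By Lemma B.3(i), this set contains a closed ball of regular points, with center $z=(x,y)$. On the ball, $u'r_{xy}v$ vanishes whenever $u\perp r_x$ and $v\perp r_y$. Decomposing arbitrary $u,v$ along and orthogonally to the gradients, we obtain a constant $C$ such that
$$|u'r_{xy}v|\le C\big(|u'r_x|\,\|v\|+\|u\|\,|v'r_y|\big)\quad\text{on the ball.}\tag{C.1}$$

Fix $(u,v)\in T(z)$. Choose $C^1$ curves $x(s)$ and $y(t)$ that start at $x$ and $y$ with velocities $u$ and $v$ and satisfy $r(x(s),y)=r(x,y(t))=r(z)$. Put $g(s,t)=r(x(s),y(t))$. Then $g_s(s,0)=0$ and $g_t(0,t)=0$. By (C.1), there is a constant $C_1$ such that, near the origin,
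$$|g_{st}|\le C_1(|g_s|+|g_t|).$$
Let $\Lambda$ be the maximum of $|g_s|+|g_t|$ on $[0,\gamma]^2$. Integrating $g_{st}$ from each of the two axes gives $\Lambda\le2C_1\gamma\Lambda$. Thus $\Lambda=0$ for small $\gamma$, and $g$ is constant on that square.

By (3.4), $(x(s)-x)'A(y(t)-y)=0$ on the square, so $u'Av=0$. This holds for all $(u,v)\in T(z)$, and Lemma B.1(ii) contradicts $\operatorname{rank}A\ge3$. ∎

**Proof of Lemma B.6.** All derivatives of $\pi$ up to order $\kappa$ are bounded on a compact neighborhood of $\operatorname{supp}w$. Integration by parts and a Taylor expansion show that the bias of $\partial^\nu\hat\pi$ is $O(h^{\kappa-|\nu|})$, uniformly on $\operatorname{supp}w$.

The estimator $\partial^\nu\hat\pi(z)$ is the average of the i.i.d. variables
$$\chi_i=h^{-d-|\nu|}(\partial^\nu K)((z-Z_i)/h),$$
which satisfy $\mathbb E|\chi_i|^k=O(h^{d-k(d+|\nu|)})$ uniformly in $z\in\operatorname{supp}w$. By Rosenthal's inequality,
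$$\mathbb E\Big|\frac1N\sum_i(\chi_i-\mathbb E\chi_i)\Big|^k\le C_k\big\{(\mathbb E\chi_1^2/N)^{k/2}+N^{1-k}\mathbb E|\chi_1|^k\big\}.$$
The right side is of order $h^{-k|\nu|}\{(Nh^d)^{-k/2}+(Nh^d)^{1-k}\}$. Since $k\ge2$ and $Nh^d\to\infty$, the first term dominates. This proves the moment bound.

Finally, C5 and $\kappa>4$ give
$$\sqrt N\delta_{N,2}^2\le2\sqrt Nh^{2\kappa-4}+2(Nh^{2d+8})^{-1/2}\to0.$$
They also give $h^{\kappa-4}\to0$ and $Nh^{d+8}\to\infty$, so $\delta_{N,4}\to0$. ∎
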